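# A Sharp Stability Criterion for Higher Order Compactons

Claude

*Autonomous unpublished manuscript*

**Abstract.** The cosine compactons of the fifth order Hamiltonian nonlinear dispersion equations have been claimed to be all stable. We prove that their stability depends on their direction of motion. A compacton moving against the short waves is the unique energy minimizer at its momentum and is nonlinearly stable. A compacton moving with them is not even a local minimizer, and its linearization has infinitely many growing modes. For coercive Hamiltonians of every odd order from five on, we construct global weak solutions for all nonnegative data of finite energy, and show that the ground states are compactly supported and stable. Stability is therefore not conditional on the existence of a flow.

---

Compactons [1] exist because the dispersion vanishes with the amplitude, and the same degeneracy makes their stability hard to decide. Dey and Khare [2] argued that the fixed-width compactons of the third order Hamiltonian equations of [3] are all stable. They asserted the same for the fifth order equations of Dey [4] and of Cooper, Hyman and Khare [5], and returned to this claim in [6]. The linear argument of [2] assumes that the linearized operator has only one negative eigenvalue.

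Later rigorous work concerns third order. Germain, Harrop-Griffiths and Marzuola [7] obtained compactons as minimizers (see also Sz.-Nagy [8]), which gives stability as long as the flow exists. Hakkaev, Ramadan and Stefanov [9] found the threshold of spectral stability. At fifth and higher order we know of no rigorous stability result, and of no global existence theorem for compactly supported data. This paper supplies both.

Let $k>1$ and consider the fifth order equation of [2,4],
$$u_t=\partial_x\mu,\quad \mu=\frac{\delta H}{\delta u},\quad H=\int\Big[\frac{\delta u^{k+1}}{k+1}+\alpha u^{k-1}u_x^2+\beta u^{k-3}u_x^4+\gamma u^{k-1}u_{xx}^2\Big]dx, \tag{1}$$
with $u\ge0$ and momentum $P=\frac12\int u^2$. The case $\beta=0$ is the family $l=0$, $p=m=n$ of [5]. Since $x\to-x$ reverses the sign of $H$ in the equation, we take $\gamma>0$. Short waves then move to the left. Below, $c$ and $C$ denote positive constants.

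A *cosine compacton* is a wave $U(x-Dt)$ of finite energy, with $D\ne0$ and $\mu+DU=0$, where $U=(A\cos bx)^r$ for $|bx|<\pi/2$ and $U=0$ elsewhere. We rescale $x$ so that $b=1$, which leaves $\beta/\gamma$ unchanged. Put
$$u=f^r,\quad s=2r,\quad m=r(k+1),\quad a=\gamma r^2,\quad y=f_x/f,\quad Z=(f_{xx}+f)/f .$$
Finite energy means $m>3$. We have $u_x/u=ry$, $u_{xx}/u=r[Z-1+(r-1)y^2]$, and
$$(f^my)_x=f^m[Z-1+(m-1)y^2],\qquad (f^my^3)_x=f^m[3y^2(Z-1)+(m-3)y^4]. \tag{2}$$
These identities remove the terms linear in $Z$ and give $H=\int f^m(aZ^2+q_2y^4+q_1y^2+q_0)$, where
$$q_2=\beta r^4+\tfrac a3(r-1)(3r+3-2m),\quad q_1=\alpha r^2+2(m-1)a,\quad q_0=\tfrac{\delta}{k+1}-a .$$

On the compacton $Z=0$ and $1+y^2=A^2/f^2$. The profile equation therefore has the first integral
$$f^m(3q_2y^4+q_1y^2-q_0)-\tfrac D2f^s=\text{const}.$$
Comparing powers of $f$ gives $m=s+2j$ with $j=1$ or $2$. The constant vanishes unless $r=1$, $k=3$, $\beta\ne0$. That case is not a solution, because the term $-4\beta(u_x^3)_x$ in $\mu$ puts Dirac masses at the edges. So a cosine compacton exists exactly when $3q_2y^4+q_1y^2-q_0=\kappa(1+y^2)^j$ with $\kappa\neq0$ (and $k<5$ if $j=1$). Then
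$$r=\frac{2j}{k-1},\qquad D=2\kappa A^{2j},\qquad H=a\int f^{m-2}(f_{xx}+f)^2+\kappa G_j, \tag{3}$$
where
$$G_j=\int f^s\ell(f,f_x),\qquad \ell(f,p)=\sum_{i=0}^j\binom ji\frac{p^{2i}f^{2j-2i}}{2i-1}.$$
The function $\ell$ satisfies
$$p\ell_p-\ell=(f^2+p^2)^j,\qquad \ell_{pp}=2j(f^2+p^2)^{j-1}. \tag{4}$$

**Theorem 1.** *Let $U$ be a cosine compacton of Eq. (1).*

*(a) If $D>0$, then $U$ has no growing mode of finite energy. Up to translation it is the only minimizer of $H$ at its momentum. Global weak solutions exist for all nonnegative data of finite energy, and $U$ is orbitally stable under every weak solution.*

*(b) If $D<0$, then $U$ is not a local minimizer at its momentum, and it has infinitely many growing modes. They have finite energy, except when $j=2$ and $\kappa\le-a(s+1)^2/8$. In that case every $\lambda$ with $\operatorname{Re}\lambda>0$ has an integrable mode.*

For the main family $U\propto\cos^{4/(k-1)}$ we have $\kappa=3q_2$, so that
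$$D>0\iff 48\beta>(5-k)(5k-1)\gamma . \tag{5}$$
Every choice of $k,\beta,\gamma$ with $q_2\ne0$ occurs for suitable $\alpha,\delta$. In particular, the $\cos^4$ and $\cos^2$ compactons of [5] ($\beta=0$, $k=2,3$) fall under (b), in its last case. By homogeneity we take $A=1$ from now on.

***Linear stability***—In this section $f=\cos x$ on $\Omega=(-\pi/2,\pi/2)$. In the moving frame a perturbation obeys $v_t=\partial_x\hat Lv$, where $\hat L$ is the second variation of $H+DP$. Outside $\Omega$, $\hat L=D$. On $\Omega$ write $v=rf^{r-1}g$. The quadratic form of $\hat L$ there is
$$B(g)=2a\int_\Omega f^{m-2}|g''+g|^2+2j\kappa\,\Gamma(g),\qquad \Gamma(g)=\int_\Omega f^s\big(|g'|^2-(s+1)|g|^2\big). \tag{6}$$
Indeed, Eq. (4) gives the coefficient of $|g'|^2$, and the translation mode $g=f'$ fixes that of $|g|^2$.

Let $\mathcal E$ be the Hilbert space with $\|g\|^2=\int_\Omega[f^{m-2}|g''|^2+f^s(|g'|^2+|g|^2)]$. By Cauchy–Schwarz,
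$$|v(x)|\le Cf^{-\sigma}\|g\|\qquad\text{for any }\sigma\in(\max(\tfrac12,1-r),1). \tag{7}$$
A *growing mode* is a nonzero $v\in L^1(\mathbb R)$ with
$$\lambda v=z'\ \text{ on }\mathbb R,\qquad z=\hat Lv,\qquad\operatorname{Re}\lambda>0 .$$
It has *finite energy* if $g\in\mathcal E$. In that case $z=\hat Lv$ on $\Omega$ means $B(g,\tilde g)=\int_\Omega z\bar{\tilde v}$ for all $\tilde g\in\mathcal E$. For $j=2$, the operator $\hat L$ on $\Omega$ is a polynomial in $f\partial_x$ with trigonometric coefficients. Then $\hat Lv$ is a distribution on $\mathbb R$ for every integrable $v$, and modes of finite energy are distributional solutions.

The Gegenbauer operator $-f^{-s}\partial_xf^s\partial_x$ has the simple eigenvalues $n(n+s)$, $n\ge0$. So $\Gamma$ has one negative direction, and its kernel is spanned by $f'$. Integration by parts gives $\Gamma(g,f)=-2\int vU$, and in particular $\Gamma(f)<0$. Hence $\Gamma(g)\ge0$ whenever $\int vU=0$, with equality only for $g\propto f'$.

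*The case $D>0$.* Equation (6) shows that $\hat L$ has exactly one negative direction, which is the property assumed in [2]. For a growing mode of finite energy, $\lambda\int vU=-B(g,f')=0$. Also $\operatorname{Re}\int z'\bar z=0$ gives $B(g)+D\int_{\Omega^c}|v|^2=0$. Thus $v\propto U'$ and $z=0$, a contradiction.

*The case $D<0$.* It suffices to solve the problem on $\Omega$ with $z(-\pi/2)=0$. We then continue $z$ by zero on the left, and by the decaying wake $z(\pi/2)e^{\lambda(x-\pi/2)/D}$ on the right. Put
$$\omega^2=(s+1)^2/4+2\kappa/a .$$

Suppose first that $j=2$ and $\omega^2\le0$. Each edge is a regular singular point of the fifth order equation $\lambda v=(\hat Lv)'$. Let $x$ be the distance from the edge, and insert $g=x^\tau$ in the leading part of the operator of Eq. (6). This gives the factor $\tau(\tau+s-1)[2a(\tau-1)(\tau+s)-4\kappa]$. Together with the exponent contributed by the outer derivative, the exponents of $v$ are
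$$0,\quad r-1,\quad -r,\quad -\tfrac12\pm\omega . \tag{8}$$
At least four of them have real part above $-1$. So at each edge, at least four of the five independent solutions have all $(f\partial_x)^iv$ integrable. At least three have this property at both edges. Imposing $z(-\pi/2)=0$ leaves a growing mode for every $\lambda$ with $\operatorname{Re}\lambda>0$.

Now suppose that $j=1$, or that $j=2$ and $\omega^2>0$. We study a transmission coefficient, in the spirit of Livšic's characteristic function [10].

(i) *$B$ is coercive up to a compact form.* Since Gegenbauer spectra are discrete, $\int f^s|g|^2$ and $\int f^{m-2}|g'|^2$ are compact forms on $\mathcal E$. This settles $j=1$. For $j=2$, expanding $\int f^s|fg''+\frac{s+1}2f'g'|^2\ge0$ gives
$$\int f^{s+2}|g''|^2\ge\frac{(s+1)^2}4\int f^s|g'|^2-C\int f^{s+2}|g'|^2 ,$$
which suffices because $\omega^2>0$. In particular, $B$ is positive definite on a subspace of some finite codimension $d$.

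(ii) *The transmission coefficient.* Regard $B$ as an operator on $\mathcal E$. Define an operator $V$ and a vector $\mathbf 1$ by
$$\langle Vg,\tilde g\rangle=\int_\Omega\Big(\int_{-\pi/2}^xv\Big)\bar{\tilde v}\,dx,\qquad\langle g,\mathbf 1\rangle=\int_\Omega v .$$
Then $V$ is injective and $V+V^*=\langle\cdot,\mathbf 1\rangle\mathbf 1$. For $\sigma-\frac12<\tau<\frac12$, Eq. (7) shows that $g\mapsto f^\tau v\in L^2$ is Hilbert–Schmidt. The kernel $f^{-\tau}(x)1_{x'<x}f^{-\tau}(x')$ is square integrable. Hence $V$ is of trace class.

The problem on $\Omega$ reads $(B-\lambda V)g=z(-\pi/2)\mathbf 1$. The operator $B-\lambda V$ is Fredholm of index zero, and it is invertible for large negative $\lambda$. Otherwise there would be unit null vectors $g_n$ with $\lambda_n\to-\infty$. They satisfy $B(g_n)\le0$, so by (i) they have a nonzero weak limit point, whereas $Vg_n=Bg_n/\lambda_n\to0$.

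Thus $g_\lambda=(B-\lambda V)^{-1}\mathbf 1$ is meromorphic in $\lambda$. It has $z(-\pi/2)=1$ and
$$z(\pi/2)=S(\lambda):=1+\lambda\langle g_\lambda,\mathbf 1\rangle .$$
Any two solutions on $\Omega$ obey
$$(\lambda+\bar{\tilde\lambda})B(g,\tilde g)=\big[z\bar{\tilde z}\big]_{-\pi/2}^{\pi/2}. \tag{9}$$
Since $S$ is real on the real axis, it follows that $S(\lambda)S(-\lambda)=1$ and that $|S|=1$ on the imaginary axis.

(iii) *$S$ is not rational.* For negative $\lambda,\tilde\lambda$, Eq. (9) gives
$$B(g_\lambda,g_{\tilde\lambda})=\frac{S(\lambda)S(\tilde\lambda)-1}{\lambda+\tilde\lambda}.$$
If $S$ were rational, $\lambda+\tilde\lambda$ would divide the numerator, and this kernel would have finite rank. But the corresponding $v_\lambda$ are eigenfunctions of $\partial_x\hat L$ on $\Omega$ with distinct eigenvalues, so they are linearly independent. By (i), any $n$ of them have a Gram matrix of rank at least $n-d$, a contradiction.

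(iv) *$S$ has infinitely many poles.* The formula for a rank one determinant gives $S(\lambda)=\det[(B-\lambda V)^{-1}(B+\lambda V^*)]$. So, for a generic $\lambda_0$,
$$S(\lambda)=S(\lambda_0)\frac{\det(1+(\lambda-\lambda_0)T_2)}{\det(1+(\lambda-\lambda_0)T_1)}$$
with $T_1,T_2$ of trace class. For such operators $\det(1+\zeta T)=\prod(1+\zeta t_n)$, the product being over the eigenvalues [11]. If $S$ had finitely many poles, then $S(\lambda)S(-\lambda)=1$ would give finitely many zeros. All but finitely many factors would cancel, contradicting (iii).

(v) *Almost all poles are unstable.* Each pole gives a nonzero solution with $z(-\pi/2)=0$, and no pole is imaginary. For two poles in the left half plane, Eq. (9) becomes
$$B(g,\tilde g)=-z(\pi/2)\bar{\tilde z}(\pi/2)\int_0^\infty e^{(\lambda+\bar{\tilde\lambda})t}dt .$$
So $B\le0$ on the span of these solutions, and there are at most $d$ of them. The remaining poles give infinitely many growing modes of finite energy.

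For $j=2$ and $k\le5$, which includes the whole range treated in [2,4], integrable growing modes exist *if and only if* $D<0$. Indeed, when $D>0$ the exponents $-r$ and $-\frac12-\omega$ in Eq. (8) are at most $-1$, and the others are nonnegative. An integrable mode then has $g\in\mathcal E$. By Hardy's inequality $C_c^\infty(\Omega)$ is dense in $\mathcal E$, so it is a mode of finite energy, and we have seen that there is none.

***Lyapunov stability***—We now treat all orders $2N+1\ge5$ together. Put $\theta=(k+1)/2$, $w=u^\theta$ and $Y_i=w^{(i)}/w$, and give $Y_i$ the weight $i$. Let
$$H=\int h,\qquad h=w^2Q(Y_1,\dots,Y_N),\qquad e=w^2\Big(1+\sum_{i=1}^N|Y_i|^{2N/i}\Big), \tag{10}$$
where $Q$ is a real polynomial of weight at most $2N$. All densities are set to zero where $u=0$. The energy space $X$ consists of the $u\ge0$ with $u\in L^2$, $w\in H^N$ and $\int e<\infty$. We use the distance $\|u-\tilde u\|_{L^2}+\|w-\tilde w\|_{H^N}$.

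Integration by parts is legitimate on $X$: if $|F|+|F_x|+|FY_1|\le Ce$, then $\int F_x=0$. To see this, note that $F$ has a limit at each end of a component of $\{u>0\}$. At an infinite end the limit is zero because $F$ is integrable. At a finite end it is zero because $\int|Y_1|$ diverges there. This justifies Eq. (3) on $X$.

For $N=2$ it also gives $\int w_x^4/w^2=3\int(w_x^2/w)w_{xx}$. Along a convergent sequence in $X$, $w_x^2/w$ is therefore bounded in $L^2$. It converges pointwise on $\{w>0\}$, so the same identity gives convergence in $L^2$. Thus $H$ is continuous on $X$ when $N=2$.

Let $h_0$ be the part of $h$ of weight exactly $2N$. We call $H$ *coercive* if, after adding to $h$ an exact derivative of the same form,
$$h_0\ge cw^2(Y_N^2+Y_1^{2N}). \tag{11}$$
The Hamiltonian (3) with $\kappa>0$ is coercive. For $j=2$ this is immediate. For $j=1$, add a small positive multiple of $(f^my^3)_x$ and use $m>3$.

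There are coercive examples at every order. Take $j=N$ and $r=2N/(k-1)$, and let $T_N$ be the polynomial for which $w^{(N)}=wT_N(y)$ when $f=\cos x$. Then
$$H=\int\big(w^{(N)}-wT_N(y)\big)^2+\kappa G_N,\qquad\kappa>0, \tag{12}$$
is coercive and has the compacton $U=\cos^{2N/(k-1)}x$.

**Theorem 2.** *Let $H$ be coercive.*

*(a) For each $u_0\in X$, the equation $u_t=\partial_x\mu$ has a weak solution for all $t\ge0$, in the sense defined in the next section. Weak solutions satisfy $P(u(t))=P(u_0)$ and $H(u(t))\le H(u_0)$.*

*(b) If $H$ takes a negative value, it has minimizers at every momentum $P>0$. They have compact support and travel with positive speed. If $H(u_0)$ and $P(u_0)$ are close enough to their values at a minimizer, every weak solution stays as close as we please to the set of minimizers for all $t\ge0$.*

*(c) For the Hamiltonians (3) and (12) with $\kappa>0$, every $u\in X$ with $P(u)=P(U)$ satisfies*
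$$\inf_{x_1}\|u^2-U^2(\cdot-x_1)\|_{L^1}^2\le C\,[H(u)-H(U)] . \tag{13}$$

This contains the nonlinear part of Theorem 1(a). After rescaling the amplitude, it also bounds the left side of Eq. (13) at all times by $C(|H(u_0)-H(U)|+|P(u_0)-P(U)|)$, whenever this quantity is small.

*Proof of (c).* The first terms in Eqs. (3) and (12) are nonnegative and vanish at $U$. So it suffices to prove Eq. (13) with $\Delta=G_j(u)-G_j(U)$ on the right. We adapt the idea of Sz.-Nagy [8]. Let $f=u^{1/r}$ attain its maximum $A$ at $x_0$, and put
$$p_0=-\operatorname{sgn}(x-x_0)\sqrt{A^2-f^2},\qquad\xi=f_x-p_0 .$$
Taylor's formula and Eq. (4) give
$$\ell(f,f_x)+A^{2j}\ge\ell_p(f,p_0)f_x+cA^{2j-2}\xi^2 ,$$
with equality for $f=A\cos x$. Multiply by $f^s$ and integrate. On each side of $x_0$ the first term on the right is an exact derivative, and its total integral is $C_*A^m$ with $C_*$ independent of $u$. Hence $C_*=G_j(U)+2P$.

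Multiplying the Euler–Lagrange equation of $G_j+\int f^s$ by $f=\cos x$ gives
$$mG_j(U)+2sP=0 . \tag{14}$$
Therefore
$$\Delta\ge2P\Big[\frac{2j}mA^m-A^{2j}+\frac sm\Big]+cA^{2j-2}\int f^s\xi^2 .$$
The bracket vanishes at $A=1$ and has derivative $2jA^{2j-1}(A^s-1)$. Thus $\Delta\ge0$. We may assume that $\Delta$ is small, and then
$$|A-1|\le C\sqrt\Delta,\qquad\int f^s\xi^2\le C\Delta .$$

Let $x_+$ be the last point at which $f=A/\sqrt2$. On $[x_0,x_+]$ we have $f\ge A/2$, since a climb from $A/2$ to $A/\sqrt2$ would contribute a fixed amount to $\int f^s\xi^2$. The length of this interval is therefore bounded in terms of $P$.

Let $F_+$ be the descending quarter wave of $A\cos(x-x_++\pi/4)$, continued by $A$ on its left and by $0$ on its right. On $[x_0,x_+]$ we have $|f-F_+|_x\ge-|\xi|$. Since $f=F_+$ at $x_+$, this gives $|f-F_+|\le C\sqrt\Delta$ there. For $x>x_+$, put $\Psi(f)=\int_0^f\tau^s(A^2-\tau^2)^{-1/2}d\tau$. Then
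$$|\Psi(f)-\Psi(F_+)|_x\le-|f^s-F_+^s|+Cf^s|\xi| .$$
Integrating, we conclude that $\int_{x_0}^\infty|f^s-F_+^s|\le C\sqrt\Delta$.

Define $F_-$ in the same way on the left, and let $F=\min(F_-,F_+)$. Since $F_\pm(x_0)\ge A-C\sqrt\Delta$, we have $\|f^s-F^s\|_{L^1}\le C\sqrt\Delta$. Now $F$ lies entirely above or entirely below the cosine arch of height $A$ whose left half is that of $F_-$. The $L^1$ distance between their $s$-th powers is thus $|\int F^s-2PA^s|\le C\sqrt\Delta$. This proves Eq. (13). ∎

Equation (14) also completes Theorem 1(b). It gives $H(U)=-2DP/(k+1)$, which is positive when $D<0$. The function $\sqrt{1-\varepsilon}\,U+\sqrt\varepsilon\,U(\cdot-2\pi)$ tends to $U$ as $\varepsilon\to0$ and has the same momentum. Its energy $[(1-\varepsilon)^\theta+\varepsilon^\theta]H(U)$ is smaller than $H(U)$.

Parts (a) and (b) need three estimates.

*A priori bound.* Let $a_i$ be the norm of $Y_i$ in $L^{2N/i}(w^2dx)$. For $2\le i<N$, integrate the derivative of $w^2Y_{i-1}|Y_i|^{2N/i-2}Y_i$. Hölder's inequality gives $a_i^2\le Ca_{i-1}(a_{i+1}+a_1a_i)$. These inequalities are invariant under $a_i\to t^ia_i$, so normalize $\max a_i=1$. If $a_1$ is small, then so are $a_2,\dots,a_{N-1}$, and hence $a_N=1$. With Eq. (11) and $|h-h_0|\le Ce^{1-1/2N}w^{1/N}$, this yields
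$$\int e\le C\int(h_0+w^2),\qquad H\ge c\int e-C\int w^2 . \tag{15}$$
Since $\int w^2\le CP(\int e)^{(k-1)/(k+1)}$, upper bounds on $H$ and $P$ bound $\int e$. The same holds, uniformly, on circles of length at least one.

*Cutoffs.* If $0\le\chi\le1$ and $|\chi^{(i)}|\le C\eta^i$ pointwise for $i\le N$, Leibniz's rule gives
$$e(\chi^Nw)\le C\big(e(w)+\eta^{2N}w^2\big). \tag{16}$$

*Semicontinuity.* Let $u_n\to u$ in $L^2$ with $\int e_n$ bounded. Then $w_n\to w$ weakly in $H^N$ and locally in $C^{N-1}$, and $u\in X$. On a compact set $K\subset\{u>0\}$, $h$ is quadratic in $w^{(N)}$ with a constant leading coefficient $a_*>0$. Off $K$, the terms of lower weight are small by Hölder's inequality. Hence
$$H(u_n)-H(u)=a_*\int_K\big(w_n^{(N)}-w^{(N)}\big)^2+\int_{K^c}h_0(u_n)+o(1), \tag{17}$$
where first $n\to\infty$ and then $K$ exhausts $\{u>0\}$. So $H(u)\le\liminf H(u_n)$. If $H(u_n)\to H(u)$, then $w_n\to w$ in $H^N$.

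*Proof of (b).* We follow Cazenave and Lions [12]. By homogeneity, the infimum of $H$ at momentum $P$ is $-\Lambda P^\theta$, with $0<\Lambda<\infty$. Let $P(u_n)\to P$ and $H(u_n)\to-\Lambda P^\theta$. By Eq. (15), $\max u_n\ge c$. After translations, a subsequence converges locally uniformly to some $u$ with $P_1=P(u)>0$.

Choose $R_n\to\infty$ slowly, so that $\int_{|x|<R_n}u_n^2\to2P_1$ and $\int_{R_n<|x|<R_n+1}(e_n+u_n^2)\to0$. Cutting there with Eq. (16) gives $P^\theta\le P_1^\theta+(P-P_1)^\theta$, so $P_1=P$. By Eq. (17), $u$ is a minimizer and $u_n\to u$ in $X$. If stability failed, solutions sampled at suitable times would form such a sequence while staying away from the minimizers, which is impossible.

A minimizer also minimizes $H+\Lambda P^\theta$. It therefore satisfies $\mu+Du=0$ on $\{u>0\}$, with $D=\theta\Lambda P^{\theta-1}>0$.

For compact support we use a local energy argument (compare [13]). Let
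$$E(x)=\int_x^\infty(e+u^2),\qquad L=\sup_{(x,\infty)}u^{(k-1)/2N},$$
so that $w^2\le L^{2N}u^2$ beyond $x$. If $L>0$, let $\chi$ fall from $1$ to $0$ on $[x,x+L]$. Let $u_-$ and $u_+$ correspond to $\chi^Nw$ and $(1-\chi)^Nw$. For large $x$, Eq. (16), minimality and Eq. (15) give in turn
$$H(u)\ge H(u_-)+H(u_+)-C[E(x)-E(x+L)],$$
$$H(u_-)\ge H(u)+c\int_{x+L}^\infty u^2,\qquad H(u_+)\ge c\int_{x+L}^\infty e-CL^{2N}\int_x^\infty u^2 .$$
Since $L$ is small, $E(x+L)\le(1-c)E(x)$. Also $L\le CE(x)^{(k-1)/(2N(k+1))}$. On iteration the steps $L$ are summable, so $E$ vanishes at a finite point. The left side is treated in the same way. ∎

***Global solutions***—It remains to prove Theorem 2(a). For smooth positive $u$, the variation $(\psi u)_x$ of $u$ is the variation $\psi w_x+\theta\psi_xw$ of $w$. It follows that
$$\int\mu\,(\psi u)_x=\sum_{i=1}^{N+1}\int F_i\,\partial_x^i\psi , \tag{18}$$
where $F_i$ is $w^2$ times a polynomial of weight at most $2N+1-i$ in $Y_1,\dots,Y_N$.

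A *weak solution* is a continuous $u\ge0$ on $\mathbb R\times[0,\infty)$, with $u(t)\in X$ and $u(0)=u_0$, such that:

1. $u_t=\partial_x\mu$ in distributions on $\{u>0\}$.
2. $P(u(t))=P(u_0)$ and $H(u(t))\le H(u_0)$ for all $t$.
3. Momentum is balanced across the zero set, up to a defect paid for by lost energy. Precisely, for every test function $\psi$ on $\mathbb R\times(0,\infty)$,
$$\iint\Big(\tfrac12u^2\psi_t-\sum_iF_i\partial_x^i\psi\Big)=\int\psi_x\,d\varrho ,$$
where the measure $\varrho$ is carried by $\{u=0\}$ and $|\varrho|(\mathbb R\times J)\le C\int_J[H(u_0)-H(u(t))]dt$ on bounded time intervals $J$.

Imposing the equation on the positivity set follows the thin film theory of Bernis and Friedman [14]. Travelling minimizers are weak solutions with $\varrho=0$, as one sees by varying $H+\Lambda P^\theta$ along $(1+\varepsilon\psi_x)\,u(x+\varepsilon\psi)$.

*An interpolation estimate.* Suppose that $u$, $1/u$ and $u_x$ are bounded on an interval, and let $M\ge2$. Consider a monomial $b(u)\partial^{i_1}u\cdots\partial^{i_l}u$ with $b$ smooth, all $i\ge1$ and $\sum i\le2M$, integrated against a test function. Integration by parts reduces it to monomials with all $i\le M$, and never lowers the number of factors. Apart from $b(u)(\partial^Mu)^2$, these all have $\sum(i-1)<2(M-1)$. The Gagliardo–Nirenberg inequalities for $u_x$ bound their $L^1$ norms by
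$$C(1+\|\partial^Mu\|_{L^2})^{2-\sigma}\qquad\text{for some }\sigma>0 . \tag{19}$$

*Approximation.* Cut off $w_0=u_0^\theta$, add a small constant, and mollify. By Eq. (16) and dominated convergence, this gives smooth positive data on the circles $[-2n,2n]$ that converge to $u_0$ locally uniformly, with $H$ and $P$ converging too.

Let $H_n=H+\varepsilon_n\int w^{-2}$, where $\varepsilon_n\to0$ so fast that the added term tends to zero on these data. Let $\mu_n=\delta H_n/\delta u$. Let $\rho=\rho_1(x/n)$, with $\rho_1$ smooth, supported in $[-1,1]$ and equal to $1$ near $0$. We solve
$$u_t=\rho\,\partial_x(\rho\mu_n)+\nu\,\partial_x^2\mu_n . \tag{20}$$
The leading term of $\mu_n$ is $(-1)^Nb_0(u)\partial^{2N}u$ with $b_0>0$. So Eq. (20) is parabolic for positive $u$ and has a smooth local solution, along which $dH_n/dt=-\nu\|\partial_x\mu_n\|_{L^2}^2$.

As long as $P\le P(u_0)+1$, Eq. (15) gives
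$$\int(e+\varepsilon_nw^{-2})+\nu\int_0^t\|\partial_x\mu_n\|_{L^2}^2\le C, \tag{21}$$
uniformly in $n$ and $\nu$. Then $w$ is Lipschitz, and the bound on $\int w^{-2}$ keeps it above a positive constant depending only on $n$. For every $i$,
$$\tfrac12\tfrac d{dt}\|\partial^iu\|_{L^2}^2=-\nu\int b_0(\partial^{i+N+1}u)^2+\text{terms bounded by Eq. (19) with }M=i+N+1 .$$
So the solution stays smooth.

Now take $M=2N+1$ in Eq. (19). First, $\|\partial^{2N+1}u\|_{L^2}\le C_n(1+\|\partial_x\mu_n\|_{L^2})$. Second, the viscous terms in the local balances of momentum and energy, other than $\nu(\partial_x\mu_n)^2$, have total order at most $4N+1$. Up to time $\sqrt n$ they therefore contribute at most $C_n\nu^{\sigma/2}$ times the supremum of finitely many derivatives of the test function. Choose $\nu=\nu_n$ so that $C_n\nu^{\sigma/2}\le1/n$.

For $|\psi|\le1$ and $t,t'\le\sqrt n$, the computation leading to Eq. (18), together with Eq. (21), gives
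$$\Big|\int\psi u^2(t)-\int\psi u^2(t')\Big|\le C|t-t'|\big(\|\psi_x\|_{C^N}+1/n\big)+C_\psi/n . \tag{22}$$
With $\psi=1$, this shows that $P\le P(u_0)+1$ persists up to time $\sqrt n$ when $n$ is large. Call the solution $u_n$.

By Eqs. (21) and (22), a subsequence converges locally uniformly to a continuous $u$. Taking $\psi(x/R)$ in Eq. (22), and letting $n\to\infty$ and then $R\to\infty$, gives $P(u(t))=P(u_0)$. So $u_n(t)\to u(t)$ in $L^2$, and Eq. (17) gives $H(u(t))\le H(u_0)$. This is property 2.

*Local smoothing.* Since $\mu$ is quadratic in $\partial^Nu$, we need strong convergence. We obtain it from Kato's smoothing effect [15], applied to the energy density $h_n$ of $H_n$. Where $\rho=1$, and apart from viscous terms,
$$\partial_th_n=\partial_x\Phi,\qquad\Phi=\tfrac12\mu_n^2+\sum_{i=0}^{N-1}p_i\,\partial_x^{i+1}\mu_n,\qquad p_i=\sum_{l>i}(-\partial_x)^{l-1-i}\frac{\partial h_n}{\partial u^{(l)}} .$$
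Where $\rho$ vanishes identically, only the viscous terms remain. The leading term of $p_i$ is $(-1)^{N-1-i}b_0\partial^{2N-1-i}u$. So integration by parts reduces $\Phi$ to
$$(N+\tfrac12)\,b_0^2\,(\partial^{2N}u)^2$$
plus terms bounded by Eq. (19) with $M=2N$.

Fix a compact rectangle $I\times J\subset\{u>0\}$. On it $u_n\ge c$ for large $n$. Let $I_\tau$ be the concentric interval of relative length $\tau$, and put
$$W(\tau)=\iint_{I_\tau\times J}(\partial^{2N}u_n)^2 .$$
For $\frac12\le\tau<\tau'\le1$, let $\zeta$ be a cutoff equal to $1$ on $I_\tau$ and supported in $I_{\tau'}$. Test the energy balance with a periodic $\varphi$ that has $\varphi_x=\zeta^2$, except in the region $\rho=0$, where it returns to its starting value. Equations (19) and (21) and Young's inequality give
$$W(\tau)\le\tfrac12W(\tau')+C(\tau'-\tau)^{-C}.$$
Since $W$ is finite for each $n$, the standard iteration lemma [16] gives $W(\frac12)\le C$, uniformly in $n$.

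Interpolating with the uniform convergence, we find that $u_n\to u$ in $L^2_tH^N_x$ and uniformly in $C^{N-1}_x$, locally in $\{u>0\}$. Each $\partial h_n/\partial u^{(l)}$ therefore converges in $L^1_{\rm loc}$ there. This is property 1.

*The zero set.* For $i\ge2$ we have $|F_i|\le Ce^{1-1/2N}w^{1/N}$, so $F_i(u_n)\to F_i(u)$ in $L^1_{\rm loc}$. The term $F_1(u_n)$, including its part proportional to $\varepsilon_nw_n^{-2}$, converges as a measure to $F_1(u)+\varrho$ along a subsequence. By the previous step, $\varrho=0$ on $\{u>0\}$.

Let $\chi=1$ on $[0,1]$ and $\chi=0$ beyond $2$. Applying Eqs. (15) and (16) to $\chi(w_n/\tau)^Nw_n$ gives
$$\int_{w_n\le\tau}e_n\le C\int_{w_n\le\tau}\big(h_0(u_n)+w_n^2\big)+C\int_{\tau<w_n<2\tau}e_n .$$
Integrate over $J$, and let $n\to\infty$ and then $\tau\to0$. The last term disappears by the strong convergence, and the term $w_n^2$ disappears because $P$ is bounded. By Eq. (17), the term $h_0$ and the barrier $\varepsilon_n\int w_n^{-2}$ together contribute at most $\int_J[H(u_0)-H(u(t))]dt$. This bounds $\varrho$ as required in property 3. ∎

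In summary, the stability of a fifth order cosine compacton is decided by the sign of $\gamma D$. The scaling argument of [2] holds for every $k$, but it cannot detect this sign. When $\gamma D>0$, the compacton is stable in the full nonlinear sense, and the same is true of the family (12) at every odd order. When $\gamma D<0$, both the linear and the Lyapunov claims of [2,6] fail.

Several questions remain open. We have not proved nonlinear instability for $\gamma D<0$, and some of these compactons appeared robust in the simulations of [5], which used artificial dissipation. We have also not proved that weak solutions are unique. Solutions that change sign, and the Hamiltonians of [5] with $l\ne0$, are not covered.
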